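# Flow-independent laws for the coagulation and fragmentation of inertial particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of inertial particles that merge on contact and break above a critical size or shear suggest that fragmentation alone selects the steady state. We turn this observation into theorems and determine its limits. In any flow, and without a mean-field approximation, the sizes of the stable collision partners contain a uniform component of weight at least 2/3. This constant is optimal. The partner sizes differ from an explicit universal law by no more than the statistical dependence between partners plus the fraction of breakable partners. For the rate equations with any separable or nearly separable kernel we prove an H-theorem, although detailed balance fails. It gives exponential convergence to a unique steady state for every mass. For shear fragmentation we prove convergence for slow and for fast collisions, obtain the prefactor of the cubic law for the mean size, and show that the slope of the exponential tail is set by the collision rate.

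## I. Introduction

Cloud droplets, sediments and marine aggregates grow by collisions and are broken up by the flow that carries them. Their inertia makes them cluster on attractors and produces caustics, where the particle velocity is multivalued [1,2]. Collision rates are therefore very sensitive to the flow, and one would expect the same of the size distribution.

Zahnow, Vilela, Feudel and Tél [3,4] found otherwise. In their simulations, flows with very different clustering reached similar steady states, whatever the initial condition. They concluded that fragmentation selects the steady state while coagulation governs the transient. For breakup by shear they reported an exponential tail and a mean size proportional to the cube of the coagulate strength $\gamma$. In Ref. [5] the mean size was found to depend on the collision efficiency for shear fragmentation, but hardly at all for a fixed size limit. In Ref. [6] the shape of the distribution was shown to change with dilution, and the roles of the largest shear and of a strong-aggregation limit were pointed out. These results rest on simulations and scaling arguments. Related work treats breakup along trajectories [7] and power-law spectra of dust below a fragmentation threshold [8].

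Proofs of convergence for coagulation-fragmentation equations usually need detailed balance [9,10]. Threshold breakup violates it, since a merger below the threshold cannot be reversed. Without detailed balance, convergence is known for small mass [11], for special solvable rates [12], and for small perturbations of constant rates [13]; exact steady states are given in Ref. [14]. For models with a maximal size, steady states were constructed in Ref. [15]. Other systems without detailed balance oscillate [16]. We know of no global convergence theorem for threshold breakup, and of no quantitative bound on the influence of the flow.

In this paper we provide both. Our main result is that fragmentation fixes the size distribution of the particles that *collide*, up to sharp bounds valid in every flow. The distribution of the particles that are *present* follows after multiplication by class lifetimes, and these do depend on coagulation.

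Section II describes the model. In Section III we first prove the bounds for the particle system itself. We then prove global convergence for the rate equations, and finally treat a time-dependent shear threshold.

## II. Coagulation and fragmentation model

### A. Dynamics of inertial particles

A particle of size class $k$ consists of $k$ primary particles and has radius $r_k=k^{1/3}r_1$. In Ref. [4] it moves according to

$$\ddot{\mathbf x}=\tau_k^{-1}\left(\mathbf u(\mathbf x,t)-\dot{\mathbf x}-W_k\mathbf n\right),\tag{1}$$

where $\mathbf n$ points upwards, and the response time $\tau_k$ and settling velocity $W_k$ are proportional to $k^{2/3}$. The total number $M$ of primary particles is finite. We assume only that the number $C(t)$ of collisions up to time $t$ is finite and tends to infinity. Clustering, caustics and correlations are all allowed.

### B. Coagulation

Colliding particles of classes $i$ and $l$ merge into one of class $i+l$. Let $R_{il}$ be the long-time fraction of collisions between these classes, each collision being counted half as $(i,l)$ and half as $(l,i)$. Long-time limits are taken along any sequence of times on which the bounded ratios involved converge, so no ergodicity is assumed.

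The *partner distribution* and the dependence between partners are

$$\phi_k=\sum_lR_{kl},\qquad \delta=\tfrac12\sum_{i,l}|R_{il}-\phi_i\phi_l|.\tag{2}$$

We write $\|\cdot\|$ for the $\ell^1$ norm and $d(p,p')=\frac12\|p-p'\|$ for the total variation distance.

The lifetime $L_k$ is the total time spent by particles in class $k$, divided by the number of collision partners of that class. By this definition, which is Little's relation [17], the time-averaged size distribution is

$$\bar N_k\propto\phi_kL_k.\tag{3}$$

### C. Fragmentation

We use the two mechanisms of Ref. [4].

(i) *Size-limiting fragmentation.* A particle breaks if its class $s$ exceeds $n$.

(ii) *Shear fragmentation.* A particle with $s\ge2$ also breaks if the local shear $G$ exceeds $\gamma s^{-1/3}$.

Thus a particle breaks when $s$ exceeds a local threshold $\hat m$. For (i), $\hat m=n$. For (ii), $\hat m=\min\{n,\max\{1,\lfloor(\gamma/G)^3\rfloor\}\}$.

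The fragments have classes $k$ and $s-k$, with $k$ uniform on $\{1,\dots,s-1\}$ and independent of the past. Splitting is repeated until all fragments fit. This is our reading of the uniform rule of Ref. [4]. Choosing the smaller fragment uniformly instead would only double the relative weight of the symmetric split; see remark (i) in Section III.

One split of $s>m$ yields on average $2/(s-1)$ fragments of each class $k\le m$, independently of $k$. By mass conservation, the complete cascade at threshold $m$ therefore yields on average

$$\frac{2s}{m(m+1)}\tag{4}$$

fragments of each class $k\le m$. Let $F_m$ be the linear map on size distributions that performs this replacement for all $s>m$ and leaves the other classes unchanged. It preserves mass and positivity. Since the output is always flat,

$$F_mF_{m'}=F_m\qquad(m\le m').\tag{5}$$

### D. Fluid flows

The flow is arbitrary. We denote by $m$ the smallest value of $\hat m$, which for shear fragmentation corresponds to the largest shear $G_{\max}$. The classes $k\le m$ never break and are called *stable*. The fraction of breakable collision partners is

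$$\epsilon=\sum_{k>m}\phi_k .$$

For size-limiting fragmentation, $m=n$ and $\epsilon=0$.

### E. Rate equations

To study relaxation we use Smoluchowski's closure for a parcel in which all classes experience the same shear. This is an additional modeling assumption, and Result 1 below does not need it. With a symmetric kernel $K_{il}>0$, let

$$\mathcal C_k(c)=\tfrac12\sum_{i+l=k}K_{il}c_ic_l-c_k\sum_lK_{kl}c_l,\qquad Q^{(m)}=F_m\,\mathcal C .$$

The concentrations obey

$$\dot c=\lambda(t)\,Q^{(\hat m(t))}(c),\tag{6}$$

and $c$ is replaced by $F_{\hat m(t)}c$ whenever the threshold jumps. The threshold is right-continuous, with finitely many jumps in finite time.

The locally integrable factor $\lambda(t)\ge0$ describes changes of the collision rate, for example by clustering. We assume that $\theta(t)=\int_0^t\lambda$ tends to infinity. Here $M=\sum_kkc_k>0$ is the conserved mass, and $\Sigma_m$ is the simplex of distributions of mass $M$ on the classes $k\le m$.

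## III. Analytical results

We begin with the distribution that will turn out to be universal. For $j>0$ define $\psi_k(j)$ by

$$\psi_k=j+\tfrac12\sum_{i+l=k}\psi_i\psi_l .\tag{7}$$

As for aggregation with a source [18], a generating function solves this recursion:

$$\sum_{k\ge1}\psi_kz^k=1-\sqrt{\frac{1-(1+2j)z}{1-z}} .\tag{8}$$

Expanding gives

$$\psi_k=j\sum_{r=0}^{k-1}\binom{k-1}{r}\,\mathrm{Cat}_r\left(\frac j2\right)^r,\qquad \mathrm{Cat}_r=\frac1{r+1}\binom{2r}{r}.\tag{9}$$

Each $\psi_k$ increases with $j$, so exactly one $j$ gives $\sum_{k\le m}\psi_k=1$. From now on $\psi$ denotes this probability distribution on $\{1,\dots,m\}$. It depends only on $m$.

**Result 1 (arbitrary flows).** *For either fragmentation mechanism, with probability one,*

$$\phi_k\ge\frac{2(1-\epsilon)}{3m-1}\quad(k\le m),\tag{10}$$

$$d(\phi,\psi)\le\delta+\epsilon .\tag{11}$$

To prove this, let $j_k$ be the long-time number of fragments of class $k$, divided by $2C(t)$. Each collision removes one particle and each split adds one, so the number of splits is $C(t)+O(M)$.

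Every parent has $s>m$. Hence the difference between the fragment counts of two stable classes is a martingale with bounded increments, and it is $o(C)$ almost surely. It follows that $j_k=j_0$ is the same for all $k\le m$.

A stable particle can disappear only by colliding, and the number of particles is bounded. Counting gains and losses gives the exact balance

$$\phi_k=j_k+\tfrac12\sum_{i+l=k}R_{il}\qquad(k\le m).\tag{12}$$

Put $S=1-\epsilon$, $J=\sum_{k\le m}j_k$ and $P=\sum_{i+l\le m}R_{il}$. Summing Eq. (12) gives $S=J+P/2$. Summing it with weight $k$ gives

$$\sum_{k\le m}kj_k=\sum_{i\le m,\ i+l>m}iR_{il}\le m(S-P)=m(2J-S).\tag{13}$$

For $j_k=j_0$ this is $j_0\ge2S/(3m-1)$. Since $\phi_k\ge j_0$, Eq. (10) follows.

For Eq. (11) we may assume $S>0$. Choose $j'$ such that $\psi'=\psi(j')$ has sum $S$ over the stable classes. Then $\psi'\le\psi$ and $\|\psi-\psi'\|=\epsilon$.

The bound (10) also holds for $\psi'$. Indeed, after giving the weight $\epsilon$ to an auxiliary class $m+1$, the matrix $\psi'_i\psi'_l$ satisfies Eq. (12).

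On the stable classes put $h=\phi-\psi'$ and $b=(\phi+\psi')/2$. Subtracting Eq. (7) from Eq. (12) gives

$$h_k=j_0-j'+\sum_ih_i(B_i)_k+\tfrac12e_k,$$

where $(B_i)_k=b_{k-i}$ for $k>i$ and is zero otherwise, and $e_k=\sum_{i+l=k}(R_{il}-\phi_i\phi_l)$.

Let $\Pi$ subtract the mean from a vector on $\{1,\dots,m\}$. Then $\Pi h=h$, and $\Pi$ removes the constant $j_0-j'$. For nonnegative vectors $f,f'$,

$$\|\Pi(f-f')\|\le\|f\|+\|f'\|+\big|\|f\|-\|f'\|\big|=2\max(\|f\|,\|f'\|).$$

In particular $\|\Pi e\|\le2\delta$.

By Eq. (10), $b$ is the constant $2S/(3m)$ plus a nonnegative vector of sum $S/3$. The constant contributes to $B_i-B_{i'}$ a multiple of the indicator of an interval. For an interval of length $p$, the projected indicator has norm $2p(1-p/m)\le m/2$. Therefore

$$\|\Pi(B_i-B_{i'})\|\le\frac S3+\frac{2S}3\le1 .$$

We finish with Dobrushin's contraction argument. Since $h$ has sum zero, it is a combination of differences of two unit vectors, with nonnegative weights that add up to $\|h\|/2$. Hence $\|h\|\le\|h\|/2+\delta$, that is, $\|h\|\le2\delta$. Finally, $d(\phi,\psi)\le\|h\|/2+\epsilon$, which proves Eq. (11).

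For size-limiting fragmentation, Eq. (10) says that every partner distribution contains the uniform one with weight greater than $2/3$. **The partner distributions of any two flows are thus less than $1/3$ apart.**

Steady states of Eq. (6) also satisfy Eq. (12), with $R_{il}\propto K_{il}c_ic_l$, and they show that these constants cannot be improved. Take

$$R_{k,n-k}=j_0\quad(1\le k<n),\qquad R_{nn}=\tfrac12(n+1)j_0,\qquad j_0=\frac2{3n-1},$$

with all other entries zero. This satisfies Eq. (12), attains Eq. (10), and gives $d(\phi,\psi)\to1/3$ as $n\to\infty$.

Any solution of Eq. (12) with $m=n$ is realized by a steady state $c$ of the kernel $R_{il}/(c_ic_l)$. To see this, note that $Q_k^{(n)}(c)$ is then independent of $k$, so it vanishes by mass conservation. Mixing $R$ with a small multiple of $\psi_i\psi_l$ makes the kernel positive.

We turn next to the approach to the steady state, at a constant threshold $m$. For a positive steady state $c^*\in\Sigma_m$, define the mass-weighted relative entropy

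$$H(c)=\sum_kkc_k\ln(c_k/c_k^*).$$

Mass-weighted entropies are known for linear growth-fragmentation equations [19], and Lyapunov functionals are known for pure coagulation [20]. The point here is that $H$ decreases under the nonlinear dynamics with breakup.

**Result 2 (H-theorem).** *Let $K_{il}=a_ia_l$ with arbitrary $a_k>0$. Then the only steady state in $\Sigma_m$ is*

$$c_k^*=A\,\frac{\psi_k}{a_k},\qquad A=\frac{M}{\sum_kk\psi_k/a_k},\tag{14}$$

*and every solution satisfies*

$$H(c(t))\le H(c(0))\,e^{-\nu\theta(t)},\qquad \nu=\frac A{96}\min_k\frac{a_k\psi_k}{k}.\tag{15}$$

*Uniqueness and exponential decay, with some $\nu>0$, persist on an open set of kernels containing all separable ones.*

The state (14) is stationary because $\psi_i\psi_l$ solves Eq. (12). We first derive an inequality valid for any kernel.

Solutions are positive for $\theta>0$. An occupied class populates its multiples until the threshold is exceeded, and fragmentation then feeds every class.

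For a vector $f$ let $\langle f\rangle=\sum_{k\le m}2kf_k/[m(m+1)]$. Extend $f$ by $\tilde f_s=f_s$ for $s\le m$ and $\tilde f_s=\langle f\rangle$ for $s>m$. By Eq. (4) and the symmetry of $K$,

$$\sum_kkf_kQ^{(m)}_k(c)=\sum_{i,l\le m}K_{il}c_ic_l\;i\,(\tilde f_{i+l}-f_i).\tag{16}$$

Put $w_k=c_k/c_k^*$ and $R^*_{il}=K_{il}c_i^*c_l^*$. We apply Eq. (16) to $f=\ln w$ and use $w_i\ln(w_k/w_i)\le w_k-w_i$. This gives

$$\frac{dH}{d\theta}\le\sum_{i,l}R^*_{il}\,i\,w_l\,(\tilde w_{i+l}-w_i).$$

Equation (16) at the steady state, with $f=w$, shows that the right-hand side is unchanged if a constant is subtracted from the factor $w_l$. We subtract $\langle w\rangle$. With $v_k=w_k-\langle w\rangle$ for $k\le m$ and $v_s=0$ for $s>m$, we obtain

$$\frac{dH}{d\theta}\le-\mathcal A(v),\qquad \mathcal A(v)=\sum_{i,l\le m}R^*_{il}\,i\,v_l\,(v_i-v_{i+l}).\tag{17}$$

On the other hand, $w$ has mean one for the weights $kc_k^*/M$. Therefore

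$$H\le\sum_kkc_k^*(w_k-1)^2\le\sum_kkc_k^*v_k^2 .\tag{18}$$

This proves a criterion for any kernel: *if the quadratic form $\mathcal A$ is positive definite at one steady state, that state attracts all solutions exponentially.*

To verify the criterion for separable kernels we need three properties of $\psi$. Let $Y_k=k\psi_k$ for $k\geq1$, $Y_k=0$ for $k\le0$, and $D_k=Y_k-Y_{k-1}$.

(a) *$\psi_k\le2j$ for $k\le m$, and $(m-1)j\le5/6$.* Equation (7) and the normalization give $\max\psi\le j+\frac12\max\psi$, which is the first claim. Equation (9) gives $\psi_k\ge j+(k-1)j^2/2$. Summing, $x=(m-1)j$ satisfies $x+x^2/4\le1$, which implies the second claim.

(b) *$1\le\psi_k/\psi_{k-1}\le1+j$ for $2\le k\le m$.* The lower bound is clear from Eq. (9). For the upper bound, Eq. (7) and induction on $k$ give

$$
\begin{aligned}
\psi_k-\psi_{k-1}&=\tfrac12j\psi_{k-1}+\tfrac12\sum_{i=1}^{k-2}\psi_i(\psi_{k-i}-\psi_{k-i-1})\\
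&\le\tfrac12j\psi_{k-1}+j(\psi_{k-1}-j).
\end{aligned}
$$

By (a), this is at most $j\psi_{k-1}$.

(c) *$D_1=j$ and $D_{k+1}\ge(1+j)D_k$.* Differentiating Eq. (8) shows that $\sum_kD_kz^{k-1}=j[(1-z)(1-(1+2j)z)]^{-1/2}$. Hence

$$D_k=\frac j\pi\int_0^\pi(1+j+j\cos\xi)^{k-1}\,d\xi .$$

The difference $D_{k+1}-(1+j)D_k$ is the same integral with an extra factor $j\cos\xi$. It is nonnegative, as one sees by pairing $\xi$ with $\pi-\xi$.

Now $R^*_{il}=A^2\psi_i\psi_l$. Introduce

$$V_p=\sum_{k=p}^m\psi_kv_k,\qquad \beta_{kp}=\frac{D_{k-p+1}}{\psi_k}\quad(p\le k\le m).$$

We use $Y_k-Y_{k-l}=\sum_{p=1}^{\min(k,l)}D_{k-p+1}$ and then sum by parts in $k$:

$$
\begin{aligned}
\frac{\mathcal A}{A^2}&=\sum_{k,l}\psi_lv_l\,v_k\,(Y_k-Y_{k-l})=\sum_pV_p\sum_{k\ge p}\beta_{kp}\,\psi_kv_k\\
&=\sum_p\beta_{pp}V_p^2+\sum_{p<k}g_{kp}V_pV_k ,
\end{aligned}
$$

where $g_{kp}=\beta_{kp}-\beta_{k-1,p}$. By (b) and (c), $g_{kp}\ge0$. The sums of these coefficients telescope:

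$$\sum_{k>p}g_{kp}=\beta_{mp}-\beta_{pp},\qquad \sum_{p'<p}g_{pp'}=1-\beta_{pp}.$$

For $p\ge2$ the second sum is $(Y_p-Y_1)/\psi_p-Y_{p-1}/\psi_{p-1}$, and for $p=1$ both sides vanish. With $V_pV_k\ge-(V_p^2+V_k^2)/2$ we find

$$\frac{\mathcal A}{A^2}\ge\sum_p\left(2\beta_{pp}-\tfrac12\beta_{mp}-\tfrac12\right)V_p^2 .$$

By (a), $\beta_{pp}=j/\psi_p\ge1/2$. By (a) and (b), $D_m/\psi_m\le1+(m-1)j\le11/6$. By (c) and (b),

$$\beta_{mp}\le(1+j)^{1-p}\,\frac{D_m}{\psi_m}\le\frac{11}6\,\beta_{pp}.$$

Each bracket is therefore at least $\frac{13}{12}\cdot\frac12-\frac12=\frac1{24}$. For every $m$ we obtain

$$\mathcal A(v)\ge\frac{A^2}{24}\sum_pV_p^2\ge\frac{A^2}{96}\sum_k(\psi_kv_k)^2 .\tag{19}$$

Equations (17)–(19) prove Eq. (15), and with it uniqueness.

Every positive kernel has a steady state in $\Sigma_m$, by Brouwer's theorem. By compactness, such states approach (14) as the kernel approaches a separable one. Positive definiteness of $\mathcal A$ is an open condition, so the criterion applies to all nearby kernels. This completes the proof of Result 2.

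Equation (14) shows exactly how far the conclusion of Ref. [4] holds in this class. The mass, the overall collision rate and its time dependence leave the shape of the steady state unchanged. The size dependence of the collision rate does change it: a suitable choice of $a_k$ produces any positive size distribution. The lifetimes in Eq. (3) therefore cannot be eliminated.

We now allow the shear threshold to vary. Suppose that $\hat m(t)\ge m$, with equality at least once in every closed time interval of length $T$, and put

$$\Lambda=\sup_t\int_t^{t+T}\lambda .$$

Let $c^{(m')}$ be the state (14) at threshold $m'$, and let $\|c\|_M=\sum_kk|c_k|$. The constants below depend only on $K$, $n$ and $M$.

**Result 3 (shear fragmentation).** *Let the kernel be separable. There are $\Lambda_0,\theta_0,\nu,B>0$ with the following properties.*

*(a) Slow collisions. If $\Lambda\le\Lambda_0$, any two solutions approach each other exponentially in $\theta$, and*

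$$\limsup_{t\to\infty}\|c(t)-c^{(m)}\|_M\le B\Lambda .$$

*(b) Fast collisions. If $\theta$ increases by at least $\theta_0$ between consecutive jumps of $\hat m$, any two solutions again approach each other exponentially. Moreover $\|c(t)-c^{(\hat m(t))}\|_M\le Be^{-\nu\theta'/2}$, where $\theta'$ is the increase of $\theta$ since the last jump.*

*In both cases, periodic $\lambda$ and $\hat m$ give a unique, globally attracting periodic state.*

*(c) Tail. For any kernel, if $\eta=2K_{\max}M\Lambda\le1$ and $t\ge T$, then*

$$\sum_{k>rm}kc_k(t)\le2M\eta^{\,r}\qquad(r=1,2,\dots).\tag{20}$$

*In case (a) this order is attained at late times. If $\hat m\ge k$ during an interval ending at $t$, over which $\theta$ increases by $\Lambda'\le\Lambda$, then $c_k(t)\ge b_k\Lambda'^{\,\lceil k/m\rceil-1}$ with a constant $b_k>0$.*

For the proof, let $\mathcal S_\theta$ be the flow of $Q^{(m')}$ on $\Sigma_{m'}$. Result 2 and Pinsker's inequality give $\|\mathcal S_\theta c-c^{(m')}\|_M\le Be^{-\nu\theta/2}$, uniformly in $c$.

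Near the steady state, $H$ is comparable to the squared distance from it. The linearized flow there thus obeys the same exponential bound. Along any other solution, the Jacobian of $Q^{(m')}$ differs from its steady value by a uniformly integrable amount. Gronwall's inequality then gives

$$\|D\mathcal S_\theta(c)\|\le Be^{-\nu\theta/2}\qquad\text{on }\Sigma_{m'},\tag{21}$$

after enlarging $B$. Choose $\theta_0$ so that this is at most $1/4$ for $\theta\ge\theta_0$ and all $m'\le n$. The simplices are convex and the maps $F_{m'}$ do not increase $\|\cdot\|_M$. This proves (b).

For (a), choose times $t_p$ with $\hat m(t_p)=m$ and $T\le t_{p+1}-t_p\le2T$. Let $\Lambda_p\le2\Lambda$ be the increase of $\theta$ between $t_p$ and $t_{p+1}$.

The jumps do not increase the norm, and they fix every vector supported on the stable classes. Starting from $c(t_p)=c$, we therefore have $c(t)=c+O(\Lambda_p)$ up to time $t_{p+1}$. By Eq. (5), $F_mc(t)$ is continuous and has derivative $\lambda F_m\mathcal C(c(t))$. Hence

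$$c(t_{p+1})=c+\Lambda_pQ^{(m)}(c)+O(\Lambda_p^2).$$

The same argument applied to the variational equation shows that the error is also $O(\Lambda_p^2)$ in the derivative with respect to $c$.

The return map is thus an Euler step for $Q^{(m)}$. Group the steps into blocks of total length $\theta\in[\theta_0,\theta_0+1]$. By the standard error estimate for Euler's method, each block is within $O(\Lambda)$ of $\mathcal S_\theta$ in the $C^1$ norm. For small $\Lambda$ it contracts by a factor $1/2$ and moves $c^{(m)}$ by $O(\Lambda)$. This proves (a).

For periodic coefficients, Brouwer's theorem gives a periodic solution. In cases (a) and (b) it attracts all others.

For (c), put $z_k=\eta^{\,1-\lceil k/m\rceil}$ and $Z=\sum_kkz_kc_k$. The weights $z_k$ are nondecreasing, so fragmentation cannot raise $Z$. They also satisfy $\eta z_{i+l}\le z_iz_l$. Therefore

$$\dot Z\le\lambda\sum_{i,l}K_{il}c_ic_l\,i\,z_{i+l}\le\frac{\lambda K_{\max}Z^2}{\eta}.$$

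At some time in $[t-T,t]$ we have $\hat m=m$, and then $Z=M$. Integration gives $Z(t)\le2M$, which implies Eq. (20).

For the lower bound, take $\Lambda_0$ small. By (a), all stable classes eventually have concentrations above a constant $b>0$. While $\hat m\ge k>m$,

$$\frac{dc_k}{d\theta}\ge\tfrac12K_{\min}\,b\,c_{k-m}-K_{\max}Mc_k ,$$

and jumps do not reduce $c_k$. Induction on $\lceil k/m\rceil$ completes the proof.

For slow collisions, $\ln c_k$ thus falls by $\ln(1/\Lambda)$, to leading order, every $m$ classes. Fragmentation fixes the length of these steps, while coagulation fixes their height. The tail disappears in the dilute limit, and shear fragmentation then reduces to size-limiting fragmentation at the threshold set by $G_{\max}$.

Finally, we note three consequences and extensions.

(i) *Other splitting rules.* Equations (12) and (13) hold for any binary rule. If $\bar k$ is the mean class of the stable fragments, they give $J\ge S/(2-\bar k/m)\ge S/2$. On the stable classes, the partner distribution therefore always contains the fragment distribution with weight above $1/2$.

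(ii) *Nonseparable kernels.* Suppose that $1\le K_{il}/(a_ia_l)\le\kappa$ for some $a$. At a steady state of size-limiting fragmentation, $R$ is a product measure tilted by a function whose logarithm has range at most $\ln\kappa$. Hoeffding's variance bound limits its relative entropy from that product measure to $(\ln\kappa)^2/8$. The relative entropy from $\phi_i\phi_l$ is no larger. Pinsker's inequality and Eq. (11) then give

$$d(\phi,\psi)\le\tfrac14\ln\kappa .$$

For $K_{il}\propto(r_i+r_l)^p$ we can take $a_k\propto k^{p/6}$ and $\kappa=\cosh^p(\frac16\ln n)$. With the value $n=30$ of Ref. [4], the bound is below $0.08$ for $p=2$. It is below $0.12$ for the shear kernel $p=3$ [21].

(iii) *Master curve and mean size.* Since $mj\le1$, dominated convergence in Eq. (9) shows that $m\psi_k-\sigma f(\sigma k/m)\to0$ uniformly as $m\to\infty$, where

$$f(x)=\sum_{r\ge0}\frac{\mathrm{Cat}_r}{r!}\left(\frac x2\right)^r=e^x\left[I_0(x)-I_1(x)\right].$$

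Here $I_0$ and $I_1$ are modified Bessel functions, and $\sigma\approx0.790$ is fixed by $\int_0^\sigma f=1$.

Take $a_k=k^\omega$ with $\omega<1$, and suppose that shear rather than $n$ sets the threshold. Letting first $\Lambda\to0$ and then $m\to\infty$, the asymptotic mean size becomes

$$\alpha_\infty\sim\chi_\omega\left(\frac{\gamma}{G_{\max}}\right)^3,\qquad \chi_\omega=\frac{\int_0^1x^{1-\omega}f(\sigma x)\,dx}{\int_0^1x^{-\omega}f(\sigma x)\,dx}.\tag{22}$$

Summing the series gives $\chi_0\approx0.54$, $\chi_{1/3}\approx0.44$ and $\chi_{1/2}\approx0.38$. The relevant shear is the maximum, not the average used in the estimate of Ref. [4]. For fast collisions the instantaneous threshold takes over, by Result 3(b).

Equation (22) can be compared with the fits $\alpha_\infty=c_1+c_2\gamma^3$ published in Ref. [4]:

| Flow | $c_2$ | $G_{\max}$ | $c_2G_{\max}^3$ |
|---|---|---|---|
| sinusoidal shear | $1.6\times10^{-3}$ | $2\pi$ | 0.40 |
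| moving convection | $3.7\times10^{-5}$ | $2\pi\times3.72$ | 0.47 |
| fixed convection | $6.2\times10^{-5}$ | $2\pi\times3.72$ | 0.79 |

The first two coefficients differ by a factor of 43, yet after rescaling both lie in the range of the values of $\chi_\omega$ above. The third flow has a much higher collision rate and lies outside it. This comparison is only indicative, since those simulations were not in the dilute limit and their effective kernels are unknown.

## IV. Summary

We have determined how much of the steady state of coagulating inertial particles is fixed by fragmentation. In every flow, the stable collision partners contain a uniform component of weight at least 2/3, and this constant is optimal. The partner distribution lies within $\delta+\epsilon$ of the explicit law (9). Apart from this error, the flow acts on the size distribution only through the class lifetimes.

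For separable and nearly separable kernels, a mass-weighted entropy decays exponentially without detailed balance. This proves that the steady state is unique and independent of the initial condition for every mass. Under a varying shear threshold, the same conclusion holds for slow and for fast collisions. In the slow limit the largest shear determines the bulk of the distribution and the mean size, while the collision rate determines the tail.

The bounds of Result 1 concern time averages of the full particle system, whereas the convergence theorems concern the rate equations. We have not proved convergence for general kernels, where Eq. (17) provides a sufficient criterion, or for shear fragmentation at intermediate collision rates.
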